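\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dv}{d\textup{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{On global scalar curvature rigidity of vacuum static spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vacuum static space, fill-in, minimal graph, global scalar curvature rigidity}

\begin{abstract}
We prove that small domains in any vacuum static space, around a point where the lapse function does not vanish, are scalar curvature rigid among all complete fill-ins. This removes the closeness assumption and the restriction on topology from the theorem of Qing and Yuan, and extends the theorem of Zhang and Zhao from spherical caps to all vacuum static spaces. No spin condition is needed. We also show that the condition on the lapse function is necessary, and that local rigidity does not imply global rigidity for large domains.
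\end{abstract}

\maketitle

\section{Introduction}

One consequence of the positive mass theorem is that a Euclidean ball cannot be replaced by another manifold with the same boundary metric, nonnegative scalar curvature and at least the same boundary mean curvature \cite{Miao,S-T}. The competing manifold may have any topology and may be far from flat. It is natural to ask which other geometries share this property.

The work of Fischer and Marsden \cite{F-M} and of Corvino \cite{Corvino} shows that the candidates are the vacuum static spaces, since elsewhere the scalar curvature can be raised by a localized deformation. Staticity alone is not enough: Brendle, Marques and Neves \cite{B-M-N} disproved Min-Oo's conjecture for the hemisphere. Smaller spherical caps are rigid among $C^2$-close metrics by Brendle and Marques \cite{B-M}; see \cite{C-M-T} for larger radii and Gong and Wei \cite{G-W} for the sharp local result. Qing and Yuan \cite[Theorem 1.1]{Q-Y} proved rigidity among $C^2$-close metrics for small geodesic balls in every vacuum static space, centered where the lapse function is not zero. Recently Zhang and Zhao \cite{Z-Z} removed the closeness assumption for sufficiently small round caps in $\mathbb S^n$. We remove it in general.

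Let $\Omega$ be a smooth bounded domain in a manifold $(M^n,\bar g)$ of constant scalar curvature. A \emph{competitor} for $\Omega$ is a connected complete Riemannian $n$-manifold $(N,g)$ with boundary, together with an isometry $\iota:\partial N\to\partial\Omega$, such that
\begin{itemize}
\item $R[g]\ge R[\bar g]$ in $N$;
\item $H[g]\ge H[\bar g]\circ\iota$ on $\partial N$, for the outward normals.
\end{itemize}
We call $\Omega$ \emph{globally rigid} if, for every competitor, $\iota$ extends to an isometry $N\to\overline\Omega$. We call it \emph{locally rigid} if this holds whenever $N=\overline\Omega$, $\iota=id$ and $g$ is sufficiently $C^2$-close to $\bar g$.

\begin{theorem}\label{main}
For each $n\ge3$ there is $c_n>0$ with the following property. Let $(M^n,\bar g,f)$ be a vacuum static space, $p\in M$ and $\varrho>0$. Assume that the injectivity radius at $p$ is at least $\varrho$, and that $f\neq0$ and $|\sec|\le\varrho^{-2}$ in $B_\varrho(p)$. Then every smooth domain $\Omega\subset B_{c_n\varrho}(p)$ with connected boundary is globally rigid.
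\end{theorem}

Such a $\varrho$ exists whenever $f(p)\ne0$, so Theorem \ref{main} contains \cite[Theorem 1.1]{Q-Y}. The competitor need not be compact, orientable or spin. The domain need not be convex, and $R[\bar g]$ may have either sign. Connectedness of $\partial\Omega$ is needed, because moving the hole in a Euclidean annulus does not change its boundary data.

The condition on the lapse function is also necessary. This gives a complete description of rigidity at small scales.

\begin{theorem}\label{dichotomy}
Let $(M^n,\bar g)$, $n\ge3$, have constant scalar curvature and let $p\in M$. The following are equivalent:
\begin{itemize}
\item[(i)] the vacuum static equation has a solution $f$ near $p$ with $f(p)\ne0$;
\item[(ii)] all smooth domains with connected boundary in some neighborhood of $p$ are globally rigid;
\item[(iii)] some smooth bounded domain containing $p$ is locally rigid.
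\end{itemize}
\end{theorem}

One might hope that every locally rigid domain carrying a positive lapse function is globally rigid. We show in Section \ref{forms} that this is false, even for convex domains in flat manifolds. Our constant $c_n$ comes from a compactness argument and is not explicit, and we do not determine the largest globally rigid spherical cap.

For the proof we place a neighborhood of $p$ in an almost flat torus and glue in the competitor. We construct coordinates from minimal graphs, whose Hessians appear as positive terms in the scalar curvature of the graphs. This use of minimal graphs is due to Wang and Zhang \cite{W-Z}, following the approach of Dong and Song \cite{D-S} to stability. It is also the basis of \cite{Z-Z}, where it is combined with conformal changes and a first variation cancellation adapted to the round cap. Here we take the $n$ graphs one over another while keeping the measure fixed, so that a single weighted scalar curvature contains all $n$ Hessians. On the set where the competitor resembles the model, we then deform the metric so that the model becomes flat. The static equation cancels the linear error and the Hessians absorb the quadratic one. On the remaining set the negative part of the curvature is offset by a potential, as in Gromov's $\mu$-bubble method and the shielding principle of \cite{L-U-Y}. The only scalar curvature obstruction we use is the band width inequality, Theorem \ref{band} below.

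\section{Vacuum static spaces and weighted graphs}

The formal adjoint of the linearized scalar curvature and its divergence are
\begin{equation}\label{adjoint}
\gamma_g^*f=\nabla^2f-(\Delta f)g-f\Ric[g],\qquad \Div\gamma^*_gf=-\tfrac12f\,dR[g].
\end{equation}

\begin{definition}
A connected Riemannian manifold $(M,\bar g)$ with a smooth function $f\not\equiv0$ is a \emph{vacuum static space} with \emph{lapse function} $f$ if $\gamma_{\bar g}^*f=0$.
\end{definition}

In this case $R[\bar g]$ is a constant $R_0$ and $\Delta f=-R_0f/(n-1)$; see \cite{F-M}. Completeness of $M$ plays no role below.

For a metric $G$ and a smooth measure $\mu=\rho\,\dv[G]$ with $\rho>0$, write $\Div_\mu V=\rho^{-1}\Div(\rho V)$. Perelman's weighted scalar curvature is
\[
P[G,\mu]=R[G]-2\Delta\log\rho-|d\log\rho|^2 .
\]
It satisfies $P[G,\phi^2\mu]=P[G,\mu]-4\phi^{-1}\Div_\mu\nabla\phi$ for $\phi>0$. For a function $w$, possibly defined only up to constants, put
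\[
W=\sqrt{1+|dw|_G^2},\qquad \cH[w]=\Div_\mu(\nabla w/W),\qquad \hat G=G+dw^2 .
\]
The next formula is a weighted form of the Schoen--Yau identity \cite{S-Y81}. Related formulas appear in \cite{B-W,W-Z,W-Zhu}.

\begin{lemma}\label{identity}
With $\cH=\cH[w]$ and $\nabla^2w$ the Hessian for $G$,
\begin{equation}\label{graph}
P[\hat G,\mu]=P[G,\mu]+W^{-2}|\nabla^2w|^2_{\hat G}+|d\log W|^2_{\hat G}+\cH^2+2W^{-1}\langle d\cH,dw\rangle_G .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\hat G$ as the metric of the graph $S$ of $w$ in the product with $\mathbb R$. Let $\nu$ be the upward normal, $A$ the second fundamental form and $H_S$ its trace. Put $\varphi=\log\rho$, $\Theta=1/W$ and $\mathcal L=\hat\Delta+\langle d\varphi,d\,\cdot\,\rangle_{\hat G}$. Then $|A|=\Theta|\nabla^2w|_{\hat G}$ and $H_S+\partial_\nu\varphi=-\cH$. Vertical translation preserves the last quantity, which gives the Jacobi equation
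\begin{equation}\label{jacobi}
\mathcal L\Theta+\big(|A|^2+\Ric(\nu,\nu)-\nabla^2\varphi(\nu,\nu)\big)\Theta=-\Theta^2\langle d\cH,dw\rangle_G .
\end{equation}
Since $\mu=\rho\,\Theta\,\dv[\hat G]$,
\[
P[\hat G,\mu]=R[\hat G]-2\hat\Delta\varphi-|d\varphi|^2_{\hat G}-2\Theta^{-1}\mathcal L\Theta+|d\log\Theta|_{\hat G}^2 .
\]
Now substitute \eqref{jacobi}, the Gauss equation $R[\hat G]=R[G]-2\Ric(\nu,\nu)+H_S^2-|A|^2$, and the identities $\hat\Delta\varphi=\Delta\varphi-\nabla^2\varphi(\nu,\nu)-H_S\partial_\nu\varphi$ and $|d\varphi|^2_{\hat G}=|d\varphi|_G^2-(\partial_\nu\varphi)^2$.
\end{proof}

\begin{lemma}\label{existence}
Let $(Y,G,\mu)$ be closed and connected.
\begin{itemize}
\item[(a)] For each closed $1$-form $\alpha$ there is a smooth function $v$, unique up to a constant, such that $dw=\alpha+dv$ solves $\cH[w]=0$.
\item[(b)] For each smooth $q$ and each $\tau>0$ there is a smooth solution of $\cH[w]=q+\tau w$.
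\end{itemize}
\end{lemma}

\begin{proof}
We use the continuity method with data $t\alpha$ or $tq$, $0\le t\le 1$. In (a) we normalize $\int v\,d\mu=0$, and in (b) we put $v=w$. The linearizations are invertible on the corresponding spaces. By the De Giorgi--Nash and Schauder estimates it suffices to bound $v$ in $C^1$. We follow Korevaar's method \cite{Ko}.

In (b) the maximum principle gives $|\tau v|\le\max|q|$. So in both cases $\cH$ is bounded and $W^{-1}\langle d\cH,dw\rangle_G\ge-C$. By \eqref{jacobi} and $\mathcal Lw=\cH/W$,
\[
\mathcal L\log W\ge|d\log W|^2_{\hat G}-C,\qquad|\mathcal Lv|\le C .
\]
Where $W$ is large, $\langle dv,dw\rangle_{\hat G}=W^{-2}\langle dv,dw\rangle_G\ge\frac12$, and so $|dv|_{\hat G}\ge\frac12$. If $W$ is large at a maximum of $\log W\pm Kv$, we obtain $0\ge K^2/4-C-CK$. This fails for a large fixed $K$. Hence
\begin{equation}\label{gradient}
W\le Ce^{K(\max v-v)},\qquad W\le Ce^{K(v-\min v)} .
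\end{equation}
This proves (b). In (a), testing the equation with $v$ bounds $\|dv\|_{L^1}$, and hence $\|v\|_{L^1}$. By \eqref{gradient}, $v\ge\max v-1$ on a ball of a fixed radius, and $v\le\min v+1$ on another. So $v$ is bounded, and then so is $W$. Uniqueness follows from the strict convexity of $\int W\,d\mu$ in $dw$.
\end{proof}

We shall use the following inequality.

\begin{theorem}[{\cite[Section 2]{Gromov}}]\label{band}
Let $V^m$ be a compact oriented Riemannian manifold with $R\ge\kappa>0$ and $\partial V=\partial_-\sqcup\partial_+$. If there is a map $V\to\mathbb T^{m-1}\times[-1,1]$ of nonzero degree sending $\partial_\pm$ to $\mathbb T^{m-1}\times\{\pm1\}$, then $\operatorname{dist}(\partial_-,\partial_+)\le2\pi/\sqrt\kappa$.
\end{theorem}

In high dimensions Gromov's proof relies on \cite{S-Y22}; for recent proofs of width inequalities in all dimensions see \cite{B-Z} and \cite[Theorem A.4]{Jia}. We apply the theorem only to $\mathbb T^l$-invariant metrics on $V^n\times\mathbb T^l$. For $n\le7$ that case involves no singular minimal hypersurfaces.

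From now on $T=\mathbb R^n/8\mathbb Z^n$, with flat metric $g_e$ and coordinates $x_j$. Let $B_s$ be the open Euclidean ball of radius $s$ about $0$, and put $U=T\setminus B_1$. We consider closed connected manifolds $Y=U\cup Z$, where $Z$ is compact and $\partial Z=\partial U$. Let $\pi=(\pi_1,\dots,\pi_n):Y\to T$ be a smooth map with $\pi|_U=id$ and $\pi(Z)\subset\overline{B_1}$.

\begin{proposition}\label{obstruction}
Let $G$ and $\mu$ be arbitrary on $Y$, and let $q\ge0$ be smooth and vanish on $U$. Then there is a positive function $\phi\in C^2(Y)$ with
\[
\int_Y\Big(4|d\phi|_G^2+\big(P[G,\mu]+q^2-2|dq|_G\big)\phi^2\Big)d\mu\le0 .
\]
\end{proposition}

\begin{proof}
Otherwise the first eigenvalue of this quadratic form is positive. Multiplying $\mu$ by the square of a smooth $C^2$-approximation of the first eigenfunction, we may assume that
\[
P[G,\mu]+q^2-2|dq|\ge4\kappa>0 .
\]
We may also assume $Y$ oriented: if it is not, pass to the orientation cover and include one copy of $U$ in $Z$.

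Fix $r>0$ below the injectivity radius of $Y$. If $d$ is the distance from a point, the function $b=-\sqrt{r^2-d^2}$ satisfies $|\cH[b]|=|\Div_\mu(d\nabla d/r)|\le C_0$ on $\{d<r\}$, with $C_0$ independent of the point. Put $\Lambda=2C_0+2$.

Let $m$ be a large multiple of $4$. On the $m$-fold cyclic cover of $Y$ defined by $\pi_1$, the function $t=\pi_1-4$ takes values in $\mathbb R/8m\mathbb Z$. Its levels $0,\pm2m,4m$ are tori lying over the interior of $U$. Define
\[
a=\Lambda\sin(\boldsymbol\pi t/4m),\qquad\tilde q=a+\operatorname{sgn}(a)\,q,
\]
where $\boldsymbol\pi$ is the number pi. Then $\tilde q$ is smooth and $\tilde q^2\ge q^2$. For $m$ large we have $P+\tilde q^2-2|d\tilde q|\ge3\kappa$, and $\pm\tilde q\ge\Lambda/2$ within distance $r$ of $\{t=\pm2m\}$. Fix such an $m$, and solve $\cH[w]=\tilde q+\tau w$ on the cover.

Center $b$ at a point $x_0$ with $t(x_0)=2m$. Since $b$ has infinite slope at $d=r$, the function $w-b$ has an interior maximum $y$. There $\cH[w]\le C_0$, so
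\[
\tau w(x_0)\le\tau w(y)\le C_0-\Lambda/2=-1 .
\]
In the same way $\tau w\ge1$ on $\{t=-2m\}$.

Fix $\sigma_0\in(0,1)$ with $2\sigma_0\max|\tilde q|\le\kappa$. Choose $\sigma\in[\sigma_0/2,\sigma_0]$ so that $\pm\sigma$ are regular values of $\tau w$, and put
\[
V=\{|t|\le2m,\ |\tau w|\le\sigma\}.
\]
The boundary parts $\{\tau w=\pm\sigma\}$ of $V$ are homologous to the torus $\{t=-2m\}$. Hence $(\pi_2,\dots,\pi_n,\tau w/\sigma)$ has degree $\pm1$ on $V$. These boundary parts are at $\hat G$-distance at least $\sigma_0/\tau$. By \eqref{graph},
\[
P[\hat G,\mu]\ge2\kappa+|d\log W|^2_{\hat G}\quad\text{on }V .
\]
With $\hat\rho=\rho/W$, the metric $\hat G+\hat\rho^{2/l}g_{\mathbb T^l}$ on $V\times\mathbb T^l$ has scalar curvature
\[
P[\hat G,\mu]-\tfrac1l|d\log\hat\rho|^2_{\hat G}\ge2\kappa-\tfrac2l|d\log\rho|_G^2\ge\kappa
\]
for a large $l$ independent of $\tau$. For small $\tau$ this contradicts Theorem \ref{band}.
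\end{proof}

\section{Global scalar curvature rigidity in general}

Let $g$ be a metric on $Y=U\cup Z$. Put $\mu=\dv[g]$ and $g_0=g$. For $j=1,\dots,n$, Lemma \ref{existence} gives a map $u_j:Y\to\mathbb R/8\mathbb Z$, homotopic to $\pi_j$, with $\cH[u_j]=0$ on $(Y,g_{j-1},\mu)$. We put $g_j=g_{j-1}+du_j^2$ and continue. We call $u=(u_1,\dots,u_n):Y\to T$ the \emph{graph map} of $g$; it is unique up to translation. Write $G=g_n=g+u^*g_e$. Lemma \ref{identity} gives
\begin{equation}\label{iterated}
P[G,\mu]=R[g]+\mathcal A,\qquad
\mathcal A=\sum_{j=1}^n\Big(W_j^{-2}|\nabla^2_{g_{j-1}}u_j|^2_{g_j}+|d\log W_j|^2_{g_j}\Big)\ge0 .
\end{equation}

We first prepare the model. Let $Q=[-2,2]^n\subset T$.

\begin{lemma}\label{model}
For each small $\epsilon>0$ there is $\theta=\theta(n,\epsilon)>0$ with the following property. Under the hypotheses of Theorem \ref{main}, multiply $\bar g$ by $(\theta\varrho)^{-2}$ and $f$ by $1/f(p)$. Then a neighborhood of $p$ can be identified with $Q$, with $p=0$, and $\bar g,f$ can be extended from $Q$ to $T$, so that
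\begin{itemize}
\item $\|\bar g-g_e\|_{C^5}+\|f-1\|_{C^5}\le\epsilon$, and each $C^k$ norm of $\bar g$ is bounded in terms of $n$ and $k$;
\item the identity is a graph map of $(T,\bar g)$.
\end{itemize}
In particular $\gamma_{\bar g}^*f=0$ and $R[\bar g]=R_0$ on $Q$.
\end{lemma}

\begin{proof}
Scale so that $\varrho=1$ and $f(p)=1$. The Cheng--Yau gradient estimate bounds $|d\log f|$ on $B_{1/2}(p)$. There are harmonic coordinates on a ball of definite size about $p$ with uniform $C^{1,\alpha}$ control of $\bar g$ \cite{J-K}. In these coordinates the equations
\[
\Delta f=-\tfrac{R_0}{n-1}f,\qquad\Ric=f^{-1}\nabla^2f+\tfrac{R_0}{n-1}\bar g
\]
bound all derivatives of $\bar g$ and $f$ by the usual bootstrap. Make a linear change so that $\bar g(0)=g_e$, dilate by $1/\theta$, and interpolate to $(g_e,1)$ outside $[-3,3]^n$. The resulting pair on $T$ tends to $(g_e,1)$ in $C^\infty$, uniformly as $\theta\to0$. By the implicit function theorem its graph map, normalized to fix $0$, tends to the identity in $C^\infty$. We use this map as the new coordinate system.
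\end{proof}

We write $\bar R$ for the scalar curvature of $(T,\bar g)$, which need not be constant outside $Q$.

\begin{lemma}\label{apriori}
There is $s=s(n,\epsilon)\in(0,1)$ with the following property. Let $(Y,g)$ be a smooth closed connected manifold obtained from $(T,\bar g)$ by replacing $B_s$ with an arbitrary compact Riemannian manifold. On $U$ write its graph map as $u=x+X$, normalized by $\int_UX\,dx=0$. Then $\|X\|_{C^2(U)}\le\epsilon$ and $u(Z)\subset Q$.
\end{lemma}

\begin{proof}
Consider any sequence of such manifolds with $s\to0$. After passing to a subsequence, the models converge smoothly to a model $\bar g$. We show by induction on $j$ that $u_j-x_j\to0$ in $C^\infty_{loc}(T\setminus\{0\})$ along a subsequence. By the inductive hypothesis, $g_{j-1}$ converges there to $\bar g_{j-1}=\bar g+\sum_{i<j}dx_i^2$.

By convexity, $u_j$ minimizes $J=\int(W-1)\,d\mu$ in its homotopy class. Compare it with the map that vanishes inside $\partial B_t$, equals $x_j$ outside $B_{2t}$, and has gradient bounded independently of $t$. Letting $s\to0$ and then $t\to0$ gives $\limsup J(u_j)\le\bar J(x_j)$, where $\bar J$ is the functional of $(T,\bar g_{j-1},\dv[\bar g])$.

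The integrand is nonnegative. Hence $u_j-x_j$ is eventually bounded in $BV(T\setminus B_t)$, with a bound independent of $t$. It subconverges in $L^1_{loc}(T\setminus\{0\})$ to a function $v$. A point is removable for $BV$ functions, so $v\in BV(T)$, and $\bar J(x_j+v)\le\bar J(x_j)$ by lower semicontinuity. Since $x_j$ is a smooth critical point of the convex functional $\bar J$, it is the only minimizer in $BV$ up to constants. The normalization gives $v=0$.

Thus the subgraphs of $u_j$, which minimize weighted perimeter, converge in $L^1_{loc}$ to a subgraph with smooth boundary. By the De Giorgi--Allard regularity theorem the convergence is smooth. This completes the induction and proves the bound on $X$. Finally, $u_j$ lifts to a real function on $Z$, and the maximum principle gives $|u_j|\le1+\epsilon$ there.
\end{proof}

Let $(Y,g)$ be as in Lemma \ref{apriori}. Until $\epsilon$ is fixed, the constants $c,C>0$ depend only on $n$. Where $du$ is invertible we use $y=u$ as local coordinates and define a symmetric matrix $h$ by
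\[
g=(\bar g_{ab}(y)+h_{ab})\,dy^ady^b .
\]
The symbols $\partial$ and $dy$ refer to these coordinates. The quantities $\bar g$, $f$, $\bar R$, $\gamma^*f=\gamma_{\bar g}^*f$ and $\bar m=(\det\bar g)^{1/2}$ are evaluated at $y$ unless stated otherwise.

In these coordinates $\mathcal A\,\mu=a_g(\partial g,\partial g)\,dy$, where the quadratic form $a_g$ depends smoothly on the matrix $g$. It is positive definite at $g=g_e$. Indeed, all $g_j$ have the same Christoffel symbols $\Gamma_{ab,c}$ of the first kind, and
\[
(\nabla^2_{g_{j-1}}u_j)_{ab}=-(g_{j-1})^{jc}\,\Gamma_{ab,c}.
\]
At $g=g_e$ this equals $-\Gamma_{ab,j}$, and these symbols determine $\partial g$. Fix a small $\eta=\eta(n)$ such that $a_g\ge c$ for $|g-g_e|\le5\eta$, and take $\epsilon\ll\eta$.

Let $\cG_k\subset Y$ be the open set where $du$ is invertible and $|h|<k\eta$. Then $U\subset\cG_1$. The set $\{|h|\le4\eta\}$ is compact, because $(\bar g+h)^{-1}=(g(du_a,du_b))$ is continuous on all of $Y$. For $k=1,2,3$ fix a smooth function $\chi_k$ of $h$, with values in $[0,1]$, equal to $1$ for $|h|\le k\eta$ and compactly supported in $|h|<(k+1)\eta$. Extended by zero, it is a smooth function on $Y$. Define
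\[
G'=G+\chi_1\,u^*(g_e-\bar g),\qquad\mu'=\big(1+\chi_1(\bar m^{-1}-1)\big)\mu,\qquad\omega=1+\chi_1(f-1),
\]
and consider the density
\[
\mathscr D=P[G',\mu']\,\mu'-\omega\,(R[g]-\bar R\circ u)\,\mu .
\]
Note that $G'\ge g$, $\frac12\mu\le\mu'\le2\mu$ and $\frac12\le\omega\le2$. On $\cG_4$ the metrics $g,G',u^*g_e$ are uniformly equivalent, and so are $\mu$ and $dy$. Outside $\cG_2$ the deformation is trivial, so \eqref{iterated} gives
\begin{equation}\label{outside}
\mathscr D=(\mathcal A+\bar R\circ u)\,\mu\ge\big(c\,|\partial h|^2\mathbf 1_{\cG_4}-C\epsilon\big)\mu\quad\text{on }Y\setminus\cG_2 .
\end{equation}

The next lemma identifies the linear part of $\mathscr D$.

\begin{lemma}\label{expansion}
On $\cG_4$ there is a smooth vector field $V$ with $|V|\le C\epsilon(|h|+|\partial h|)$ such that
\[
\mathscr D\ge\Big(c\,|\partial h|^2-C\epsilon|h|^2-\bar m\langle\gamma^*f,h\rangle_{\bar g}+\partial_iV^i\Big)dy .
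\]
\end{lemma}

\begin{proof}
Consider first an arbitrary symmetric tensor $h$ on $T$ with $|h|<4\eta$. Put $g=\bar g+h$, and define $G,\mathcal A,G',\mu',\omega,\mathscr D$ by the formulas above with $u=id$, which need not be a graph map now. Define a differential expression $\mathscr R[h]$ by
\begin{equation}\label{defR}
\big(a_g(\partial h,\partial h)+\mathscr R[h]\big)dy=\mathscr D-\big(P[G,\mu]-R[g]-\mathcal A\big)\mu .
\end{equation}
The right side equals
\[
\mathcal A\mu+P[G',\mu']\mu'-P[G,\mu]\mu+(1-\omega)R[g]\mu+\omega\bar R\mu .
\]
Therefore
\[
\mathscr R[h]=E_2^{ij}(y,h)\,\partial_i\partial_jh+E_{11}(y,h)(\partial h,\partial h)+E_1^i(y,h)\,\partial_ih+E_0(y,h).
\]
The coefficients are smooth functions of $h$ and of the $2$-jets of $\bar g$ and $f$, and they vanish identically when $(\bar g,f)=(g_e,1)$. So they are $O(\epsilon)$ in $C^2$.

For $h=0$ we have $G'=2g_e$ and $\mu'=dy$, and the identity is a graph map. Hence $\mathscr R[0]=0$. Let $\ell(h)$ be the linearization of $\mathscr R$ at $0$. To compute $\int_T\ell(h)\,dy$, replace $h$ by $th$ in \eqref{defR} and let $t\to0$. There are three contributions.

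First, let $\cH_j=O(t)$ be the value of $\cH[y_j]$ on $(T,g_{j-1},\mu)$. By \eqref{graph} and integration by parts,
\[
\int_T\big(P[G,\mu]-R[g]-\mathcal A\big)d\mu=-\sum_j\int_T\cH_j^2\,d\mu=O(t^2).
\]
Second, $G'=2g_e+th$ and $\mu'=\rho'\dv[G']$, where $\rho'$ is a constant plus $O(t)$. The linearized scalar curvature at a flat metric is a divergence, so
\[
\int_TP[G',\mu']\,d\mu'=\int_T\big(R[G']+|d\log\rho'|^2\big)d\mu'=O(t^2).
\]
Third,
\[
\int_Tf\,(R[g]-\bar R)\,d\mu=t\int_T\langle\gamma^*f,h\rangle\,\bar m\,dy+O(t^2).
\]
We conclude that $\int_T\ell(h)\,dy=-\int_T\langle\gamma^*f,h\rangle\,\bar m\,dy$ for every $h$. Moving the derivatives off $h$ in $\ell(h)$ now gives the pointwise identity
\[
\ell(h)=\partial_iV_0^i-\bar m\langle\gamma^*f,h\rangle,
\]
where $V_0$ is linear in $(h,\partial h)$ with coefficients $O(\epsilon)$. Taylor's formula also gives
\[
\mathscr R[h]-\ell(h)=\partial_i\Big(\big(E_2^{ij}(y,h)-E_2^{ij}(y,0)\big)\partial_jh\Big)+O\big(\epsilon(|h|^2+|\partial h|^2)\big).
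\]
These are identities between local differential expressions, so they hold on $\cG_4\subset Y$. There the right side of \eqref{defR} equals $\mathscr D$, by \eqref{iterated}. The lemma follows from $a_g\ge c$.
\end{proof}

No Poincar\'e inequality holds uniformly on $Y$, but the following substitute is enough. We write $D$ for derivatives in the coordinates $x$ on $U$.

\begin{lemma}\label{poincare}
Let $\phi\in C^1(Y)$ have mean value $1$ on $U$, and put
\[
\cN=\int_Y|d\phi|^2_{G'}\,d\mu+\int_{\cG_4}\phi^2|\partial h|^2\,d\mu .
\]
Then
\[
\int_U(1+\phi^2)(|X|^2+|DX|^2)\,d\mu+\int_{\cG_3}\phi^2|h|^2\,d\mu\le C\cN,\qquad\int_{\cG_3}\phi^2\,d\mu\le C(1+\cN).
\]
\end{lemma}

\begin{proof}
Put $\Xi=|X|^2+|DX|^2$. On $U$ we have $u^*(\bar g+h)=\bar g$. This identity and the transformation law of the Christoffel symbols give
\[
|h|^2\le C\Xi,\qquad|\partial h|\le C,\qquad|D^2X|^2\le C|\partial h|^2+C\epsilon^2\Xi .
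\]
A locally affine function on $U$ is constant, by periodicity. Since $X$ has mean zero, Rellich's theorem gives $\int_U\Xi\le C\int_U|D^2X|^2$. Hence $\int_U\Xi\le C\int_U|\partial h|^2$. We also have
\[
\int_U(\phi-1)^2\le C\cN,\qquad1\le2\phi^2+2(\phi-1)^2,\qquad\phi^2\le2+2(\phi-1)^2 .
\]
As $\partial h$ and $\Xi$ are bounded on $U$, it follows that $\int_U(1+\phi^2)\Xi\le C\cN$.

Next fix a smooth $8$-periodic function $\beta$ with $\beta'=1$ on $[-2,2]$. If $\psi$ is compactly supported in $\cG_4$, then $\int\partial_1(\beta(y_1)\psi^2)\,dy=0$. Since $u(Z)\subset Q$, this and the Cauchy--Schwarz inequality give
\[
\int_Y\psi^2\,dy\le C\int_U\psi^2\,dy+C\int_Y|\partial\psi|^2\,dy .
\]
Apply this to $\psi=\chi_3\phi h_{ab}$ and to $\psi=\chi_3\phi$.
\end{proof}

We can now prove the main estimate. The function $q_0$ below is needed only for noncompact competitors.

\begin{proposition}\label{estimate}
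There are $\epsilon,\delta_0,C>0$, depending only on $n$, with the following property. Let $(Y,g)$ be as in Lemma \ref{apriori}, let $q_0\ge0$ be smooth and vanish on $U$, and suppose that
\begin{equation}\label{hyp}
(R_0-R[g])_++|dq_0|_g\le\tfrac18q_0^2+\delta\quad\text{on }Z
\end{equation}
for some $\delta\in[0,\delta_0]$. Then there is a $C^2$ function $\psi\ge0$, supported in $\cG_2$ and with mean value $1$ on $U$, such that
\[
\int_Y\Big(|d\psi|_g^2+\psi^2(|h|^2+|\partial h|^2)\Big)d\mu+\int_U|X|^2\,d\mu\le C\delta .
\]
\end{proposition}

\begin{proof}
Put $\lambda=\epsilon^{1/3}$ and $q=\lambda(1-\chi_1)+q_0$. Apply Proposition \ref{obstruction} to $G',\mu',q$, and normalize $\phi$ to have mean value $1$ on $U$. Then
\begin{equation}\label{start}
0\ge4\int|d\phi|^2_{G'}\,d\mu'+\int\phi^2\mathscr D+\int\phi^2\omega\,(R[g]-\bar R\circ u)\,d\mu+\int\phi^2\big(q^2-2|dq|_{G'}\big)d\mu' .
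\end{equation}
Write $\mathcal B=\int_{Y\setminus\cG_2}\phi^2\,d\mu$.

To estimate the second term, multiply Lemma \ref{expansion} by $\chi_2\phi^2$ and \eqref{outside} by $(1-\chi_2)\phi^2$. Integrate the divergence by parts and use Lemma \ref{poincare}. Since $u(Z)\subset Q$, the static equation makes $\gamma^*f$ vanish on $Z$. We obtain
\begin{equation}\label{term2}
\int\phi^2\mathscr D\ge c\int_{\cG_4}\phi^2|\partial h|^2\,d\mu-C\epsilon(\cN+\mathcal B)-\int_U\phi^2\langle\gamma^*f,h\rangle\,\bar m\,dy .
\end{equation}

The last integral cancels, to first order, with the part of the third term of \eqref{start} over $U$. Indeed, on $U$ we have $\omega=f\circ u$, $R[g]=\bar R(x)$ and $h=-\mathcal L_X\bar g+O(\Xi)$. Also $\bar R$ and $\gamma^*f$ are $O(\epsilon)$ in $C^2$. With all coefficients now evaluated at $x$, the sum of the two integrals is
\[
\int_U\phi^2\Big(-f\,X(\bar R)+\langle\gamma^*f,\mathcal L_X\bar g\rangle+O(\epsilon\,\Xi)\Big)\dv[\bar g].
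\]
By \eqref{adjoint}, the first two terms in the bracket add up to $2\Div\big(\gamma^*f(X,\cdot)\big)$. This vector field vanishes near $\partial U$. Integration by parts and Lemma \ref{poincare} show that the sum is at least $-C\epsilon\cN$.

For the fourth term of \eqref{start}, we have
\[
q^2-2|dq|_{G'}\ge\lambda^2\mathbf 1_{Y\setminus\cG_2}-2\lambda|d\chi_1|_{G'}+q_0^2-2|dq_0|_g .
\]
Since $d\chi_1$ is supported where $\eta\le|h|<2\eta$, we have $|d\chi_1|_{G'}\le C(|h|^2+|\partial h|^2)\mathbf 1_{\cG_2}$. On $Z$ we have $\bar R\circ u=R_0$, and \eqref{hyp} gives
\[
\omega(R[g]-R_0)\mu+(q_0^2-2|dq_0|_g)\mu'\ge-4\delta\mu .
\]
Inserting these bounds and \eqref{term2} into \eqref{start}, we arrive at
\[
(c-C\lambda)\,\cN+\big(\tfrac12\lambda^2-C\epsilon\big)\mathcal B\le4\delta\int_Z\phi^2\,d\mu\le C\delta\,(1+\cN+\mathcal B).
\]
Fix $\epsilon$ so small that both coefficients on the left are positive. For $\delta_0$ small it follows that $\cN\le C\delta$. By Lemma \ref{poincare}, $\psi=\chi_1\phi$ has the required properties.
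\end{proof}

It remains to smooth the glued metric and pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\epsilon$ from Proposition \ref{estimate}, and then $\theta$ and $s$ from Lemmas \ref{model} and \ref{apriori}. With $c_n=\theta s/4$ we may regard $\overline\Omega$ as a subset of $B_s\subset T$. Put $\Sigma=\partial\Omega$. Since $\Sigma$ is connected, so are $T\setminus\overline\Omega$ and $B_{3/2}\setminus\overline\Omega$. Given a competitor $(N,g)$, form
\[
Y_\infty=N\cup_\iota(T\setminus\Omega)
\]
using Fermi coordinates on both sides. It carries a continuous metric, again denoted by $g$.

\emph{Approximation.} We use \cite[Theorem 5]{B-M-N}, which states the following. If two metrics $g,\tilde g$ agree at the points of a compact boundary and $H[g]>H[\tilde g]$, then there is a metric equal to $\tilde g$ near the boundary and to $g$ outside a prescribed collar, whose scalar curvature is at least $\min(R[g],R[\tilde g])$ minus a prescribed positive number. By its construction, this metric can be taken arbitrarily $C^0$-close to $g$.

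A conformal change of $g$ on $N$, arbitrarily small in $C^\infty$, supported near $\partial N$ and trivial on $\partial N$, makes the mean curvature inequality strict. Take $\tilde g=\bar g$ in the collar. We obtain smooth metrics $g^{(i)}$ on $Y_\infty$ such that
\begin{itemize}
\item $g^{(i)}=\bar g$ on $T\setminus\Omega$, and $R[g^{(i)}]\ge R_0-1/i$ on $N$;
\item $g^{(i)}\to g$ uniformly, and smoothly on compact subsets of $Y_\infty\setminus\Sigma$.
\end{itemize}
If $N$ is compact, put $Y_i=Y_\infty$ and $q_0=0$.

If $N$ is not compact, completeness gives a smooth proper function $b\ge0$ on $N$ with $|db|_g\le1$. The equation $F'=F^2/32+1/(2i)$ blows up in finite time. So there is a number $L_i$, and there are smooth nondecreasing functions $F$ with $F'\le F^2/32+1/(2i)$, which vanish on $[0,i]$ and equal an arbitrarily large constant on $[L_i,\infty)$. Cut off $N$ outside a smooth compact connected region $N_i\supset\{b\le L_i\}$. The new boundary bounds a copy of $N_i\cup_\iota\overline\Omega$. Attach this copy and extend $g^{(i)}$ over it arbitrarily, to obtain a closed manifold $Y_i$. Put $q_0=F(b)$, extended by constants. Choose the final value of $F$ so large that \eqref{hyp} holds on the attached piece.

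In both cases \eqref{hyp} holds on $Y_i$ with $\delta=2/i$ for large $i$. Let $u^{(i)},h_i,\psi_i$ be given by Proposition \ref{estimate}.

\emph{The limit map.} Since $Y_\infty$ is connected, $\psi_i\to1$ in $H^1_{loc}(Y_\infty)$. Put $\zeta_i=\min(\psi_i,1)$ and $Z'=N\cup(B_{3/2}\setminus\Omega)$. On each compact subset of $Z'$, the map $u^{(i)}$ is eventually defined and takes values in $Q$, which we view as a subset of $\mathbb R^n$. Where $\psi_i>0$,
\[
|du^{(i)}|\le C,\qquad|g^{(i)}-(u^{(i)})^*\bar g|\le C|h_i|,\qquad|\nabla du^{(i)}|\le C(|h_i|+|\partial h_i|).
\]
Here $\nabla du^{(i)}$ is the Hessian of the map into $(T,\bar g)$.

It follows that $\zeta_iu^{(i)}$ subconverges weakly in $H^1_{loc}(Z')$ to a map $u:Z'\to Q$, and that $\zeta_i\,du^{(i)}$ converges weakly in $L^2_{loc}$ to $du$. Away from $\Sigma$, the forms $\zeta_i\,du^{(i)}$ are bounded in $H^1_{loc}$, so they converge strongly in $L^2_{loc}$. Proposition \ref{estimate} then gives $u^*\bar g=g$ and $\nabla du=0$ weakly on $Z'\setminus\Sigma$. Thus $u$ is a smooth local isometry there.

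Since $u\in H^1_{loc}(Z')$ has bounded differential, it is continuous across $\Sigma$ and does not increase lengths. It is the identity on $U\cap Z'$, because $X_i\to0$ in $L^2(U)$. Hence it is the identity on the connected set $B_{3/2}\setminus\overline\Omega$, and so $u=\iota$ on $\partial N$.

\emph{Conclusion.} By completeness, a smooth path in $T\setminus\Sigma$ lifts through $u|_N$ from any preimage of its initial point. Indeed, the lift has finite length and cannot reach $\partial N$. Every point of $T\setminus\overline\Omega$ can be joined within $T\setminus\overline\Omega$ to a point outside $Q$. Since $u(N)\subset Q$, this forces $u(N)\subset\overline\Omega$. As $u$ is open on the interior of $N$, it maps that interior into $\Omega$, and path lifting shows that it is a covering of $\Omega$.

Let $y\in\Omega$ be close to $\Sigma$. Any lift of the shortest segment from $y$ to $\Sigma$ ends at the point of $\partial N$ determined by $\iota$. It is a shortest path to $\partial N$, because $u$ does not increase lengths. So it is the normal geodesic at that point. Hence $y$ has exactly one preimage, and $u$ is the identity in Fermi coordinates near the boundary. Therefore $u:N\to\overline\Omega$ is an isometry extending $\iota$.
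\end{proof}

\section{Global scalar curvature rigidity of space forms}\label{forms}

On the unit sphere, Theorem \ref{main} applies with $\varrho=1$ and $f$ the cosine of the distance to $p$. It gives a second proof of the small cap theorem of \cite{Z-Z}, which also covers nonorientable and complete noncompact competitors. Flat manifolds show that the size restriction cannot be replaced by the assumption of local rigidity.

\begin{proposition}
Let $n\ge3$ and $0<b<a$. Write $D^2(a)$ and $S^1(b)$ for the flat disk and the circle of the indicated radii. The convex domain
\[
\Omega=D^2(a)\times S^1(b)\times\mathbb T^{n-3}\subset\mathbb R^2\times S^1(b)\times\mathbb T^{n-3},
\]
with lapse function $f=1$, is locally rigid but not globally rigid.
\end{proposition}

\begin{proof}
Compact flat manifolds with convex boundary are locally rigid by \cite[Theorem 5.2]{M-T}. On the other hand, the flat manifold $S^1(a)\times D^2(b)\times\mathbb T^{n-3}$ has the same boundary metric as $\Omega$, and its boundary has mean curvature $1/b>1/a$.
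\end{proof}

These examples have arbitrarily small diameter. So the assumption on the injectivity radius in Theorem \ref{main} cannot be dropped.

\section{Necessity of a positive lapse function}

The converse to Theorem \ref{main} is a duality argument in the spirit of \cite{F-M,Corvino}.

\begin{proposition}\label{flexible}
Let $\Omega$ be a smooth bounded domain in $(M^n,\bar g)$ on which $\gamma_{\bar g}^*f=0$ has no positive solution. Then there are metrics $g$ on $\overline\Omega$, arbitrarily close to $\bar g$ in $C^\infty$, such that
\begin{itemize}
\item $g=\bar g$ and $H[g]>H[\bar g]$ on $\partial\Omega$;
\item $R[g]>R[\bar g]$ in $\overline\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to find a smooth symmetric tensor $h$, vanishing on $\partial\Omega$, for which the linearizations $DR(h)$ on $\overline\Omega$ and $DH(h)$ on $\partial\Omega$ are both positive. Then we take $g=\bar g+th$ with $t>0$ small.

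Suppose that there is no such $h$. By the Hahn--Banach theorem there are nonnegative finite measures $\alpha$ on $\overline\Omega$ and $\beta$ on $\partial\Omega$, not both zero, with
\[
\int DR(h)\,d\alpha+\int DH(h)\,d\beta=0\quad\text{for all $h$ vanishing on }\partial\Omega .
\]
Compactly supported $h$ show that $\gamma^*_{\bar g}\alpha=0$ in $\Omega$ in the sense of distributions. The trace of this equation is elliptic, so $\alpha|_\Omega$ has a smooth nonnegative density. By the strong maximum principle this density is positive or identically zero, and the hypothesis excludes the first case. Thus $\alpha$ is supported on $\partial\Omega$.

Now take $h=\xi\bar g$, where $\xi=0$, $\partial_\nu\xi=1$ and $\Delta\xi=-1$ along $\partial\Omega$. Then $DR(h)=n-1$ and $DH(h)=(n-1)/2$ on $\partial\Omega$. This forces $\alpha=\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
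Theorem \ref{main}, applied to a neighborhood of $p$, shows that (i) implies (ii). Clearly (ii) implies (iii). By Proposition \ref{flexible}, a locally rigid domain carries a positive solution of the static equation, so (iii) implies (i).
\end{proof}

\end{document}
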